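# Large deviations for two-scale Markov chains without a comparison principle, and beyond the principal eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a path large deviation principle for strongly coupled two-scale Markov chains with a countable fast state space. No comparison principle is assumed, and rates may vanish at the boundary. For reaction networks that are first order in the fast species we also remove the Lyapunov condition and obtain an explicit rate function, which allows instantaneous bursts. In this regime the principal eigenvalue used in earlier work does not determine the rate function.

## 1. Introduction

Popovic [1, Theorem 3.6] proved a large deviation principle (LDP) for the slow component $X^N(t)$ of a two-scale Markov chain $(X^N,Y^N)$. The coupling is strong: the rates depend on both components, and one jump can change both. The rate function comes from the equation $\partial_tu=H(x,\nabla u)$, where $H$ is the principal eigenvalue of a tilted generator of the fast chain. The theorem requires a Lyapunov condition and *assumes* the comparison principle for this equation. Sufficient conditions for comparison are given in terms of $H$, for use when $H$ can be computed.

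The best related results known to us are the following.

- Li and Lin [2] prove a path LDP for a finite fast space, with fast rates bounded above and below and no simultaneous jumps.
- Budhiraja, Dupuis and Ganguly [3] and Kraaij and Schlottke [4] treat finite and compact fast spaces, respectively, without strong coupling.
- Della Corte and Kraaij [5] prove an abstract comparison principle under strong coupling. They verify it for reaction networks whose fast species are bounded.
- Non-compact fast variables have been treated for diffusions [6], and for chains and branching processes without feedback from a slow variable [7, 8].
- Vanishing rates on a single time scale are treated in [9].

We prove three new results.

1. **Theorem 1** replaces the comparison principle by a doubling condition on the rates, which all mass-action rates satisfy. The fast space may be infinite, and paths may reach the boundary, where the fast chain may become reducible. The conclusion is a path LDP with an action integral. It covers all four examples of [1].
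2. **Theorem 2** treats irreducible networks that are first order in the fast species, with neither a comparison principle nor a Lyapunov condition. Here $H$ may be infinite, as it is for the standard mRNA–protein model.
3. **Theorem 3** gives two mass-action networks with the same $H$ and different rate functions. So no formula in terms of $H$ extends to the setting of Theorem 2.

**Scope.** Our initial point lies in the open orthant, and our fast variables are discrete. Fast variables with a deterministic flow are discussed in [1] but are not treated here. As printed, Condition 3.3 of [1] excludes them as well. Indeed, the time-one law from $y$ has an atom at the image of $y$ under the flow, and these laws are all equivalent, so the fast space is countable. Conditions 3.2 and 3.4 of [1] then force it to be finite, and our condition (L) holds trivially. If Condition 3.2 is dropped, as [1] permits, we do not claim that Condition 3.4 implies (L).

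**Borrowed ideas.** We follow [7, 10, 11] in tracking occupation times and fluxes. The cycle decomposition comes from [7], and prescribed sequences of jumps are used as in [9]. Our time change is of Lamperti type. Finite-cost jumps are classical for processes with independent increments [12].

## 2. Results

All LDPs have speed $N$. We write $|\cdot|$ for the $\ell^1$ norm, $\|\cdot\|$ for its supremum over time, and $\mathbf 1_i$ for a unit vector.

### The model

The state is $(x,y)\in\mathbb R_+^d\times F$ with $F\subset\mathbb Z^m$. There are finitely many reactions. Reaction $k$ fires at rate $N^{\beta_k}\lambda_k^N(x,y)$, adds $N^{-\alpha_j}\zeta_{kj}$ to $x_j$, and adds $\eta_k$ to $y$. Its rate is zero if $y+\eta_k\notin F$. The scaling is that of [1]:
$$\alpha_j,\beta_k\ge1,\qquad \beta_k\le\alpha_j\ \text{ if }\zeta_{kj}\ne0,\qquad \eta_k=0\ \text{ if }\beta_k>1.$$
Slower reactions are included by taking $\beta_k=1$ and $\lambda_k^N\to0$. Put $\xi^N_{kj}=N^{\beta_k-\alpha_j}\zeta_{kj}$ and $\xi_k=\lim_N\xi_k^N$.

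The chain is assumed to be non-explosive and to stay in $\mathbb R_+^d\times F$. It starts at $(x_N^\circ,y^\circ)$, where $x_N^\circ\to x^\circ\in(0,\infty)^d$. Below, $K$ ranges over the compact subsets of $\mathbb R_+^d$.

**(R) Regularity.** There are limit rates $\lambda_k$ and a weight $r:F\to[1,\infty)$ with finite sublevel sets such that $(\lambda^N_k-\lambda_k)/r\to0$ uniformly on $K\times F$. The functions $\lambda_k(\cdot,y)/r(y)$ are bounded and Lipschitz on $K$, uniformly in $y$. Also $\lambda_k(x,y)=0$ if $x_j=0$ and $\zeta_{kj}<0$.

**(D) Doubling.** There is $c_K>0$ such that $\lambda_k(x',y)\ge c_K\lambda_k(x,y)$ for all $k,y$ and all $x,x'\in K$ with $x'\ge x/2$ coordinatewise.

By iterating (D), each $\lambda_k(\cdot,y)$ is either identically zero or positive on the open orthant. In the second case we call the transition *live*.

**(Ir) Irreducibility.** Live transitions lead from every state of $F$ to every other.

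**(C) Containment.** For every $T$, the variables $\sup_{t\le T}|X^N(t)|$ are exponentially tight.

Mass-action rates of any order satisfy (R) and (D), with $r$ a power of $1+|y|$. Section 9 gives a simple criterion for (C).

### General rates

The tilted generator of [1] is
$$\mathcal L^{x,p}\phi(y)=\sum_{\beta_k=1}\lambda_k(x,y)\big(\mathrm e^{p\cdot\xi_k}\phi(y+\eta_k)-\phi(y)\big)+\sum_{\beta_k>1}\lambda_k(x,y)\,(p\cdot\xi_k)\,\phi(y).$$
Let $H(x,p)$ be the supremum of the largest real eigenvalues of its finite principal submatrices. For finite $F$ this is the usual principal eigenvalue. Put $L(x,v)=\sup_p\{p\cdot v-H(x,p)\}$.

**(L) Lyapunov condition.** There is $\varphi:F\to[0,\infty)$ with the following property. For every $K$ and $p$ there are $C,\sigma>0$ such that, on $K\times F$ and for large $N$,
$$\Lambda^N(x,y,p):=\sum_kN^{\beta_k-1}\lambda^N_k(x,y)\Big(\mathrm e^{N^{1-\beta_k}p\cdot\xi_k^N+\varphi(y+\eta_k)-\varphi(y)}-1\Big)\le C-\sigma r(y).$$

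For finite $F$ this holds with $\varphi=0$.

**Theorem 1.** *Assume (R), (D), (Ir), (C) and (L). Then $H$ is finite, and $X^N$ satisfies the LDP in the Skorokhod space $D([0,T];\mathbb R_+^d)$ with the good rate function*
$$I(x)=\int_0^TL(x(t),\dot x(t))\,dt$$
*for absolutely continuous $x$ with $x(0)=x^\circ$, and $I(x)=\infty$ otherwise.*

The LDP for $X^N(t)$ follows by contraction.

### First-order networks

Let $F\subset\mathbb N^m$, where $\mathbb N=\{0,1,\dots\}$, and suppose every species occurs in some state. Add a coordinate $y_0\equiv1$, so that $\eta_{k0}=0$ and $|y|=1+y_1+\dots+y_m$. The network is *first order* if
$$\lambda^N_k(x,y)=a^N_k(x)\,y_{i(k)},\qquad \eta_k+\mathbf 1_{i(k)}\ge0,\qquad i(k)\in\{0,\dots,m\}.$$
We call $i(k)$ the *driver* of $k$ and write $a_k=\lim_N a_k^N$.

We use the clock $A^N(t)=\int_0^t|Y^N|\,dt'$. For $s=A^N(t)$ put
$$\hat X^N(s)=X^N(t),\qquad U_i^N(s)=\int_0^tY_i^N\,dt',\qquad W_k^N(s)=N^{-\beta_k}\#\{\text{firings of }k\text{ in }[0,t]\}.$$
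Then $U_0^N(s)=t$, so the original time can be recovered. Let $\Pi$ be the closed convex hull of $\{y/|y|:y\in F\}$.

Call $\gamma=(x,u,(w_k)_{\beta_k=1})$ *admissible* on $[0,S]$ if it is absolutely continuous, $x\ge0$, $u(0)=0$, $w(0)=0$, and
$$x(s)=x^\circ+\sum_{\beta_k=1}\xi_kw_k(s)+\sum_{\beta_k>1}\xi_k\int_0^sa_k(x)\,du_{i(k)},\tag{1}$$
$$\dot u\in\Pi,\quad \dot w\ge0,\quad z=|z|\,\dot u\quad\text{a.e., where }z=\sum_{\beta_k=1}\eta_kw_k.\tag{2}$$
Let $h(q,\lambda)=q\log(q/\lambda)-q+\lambda$, with $h(0,\lambda)=\lambda$ and $h(q,0)=\infty$ for $q>0$. Put
$$J_S(\gamma)=\int_0^S\sum_{\beta_k=1}h\big(\dot w_k,\,a_k(x)\dot u_{i(k)}\big)\,ds\tag{3}$$
for admissible $\gamma$, and $J_S(\gamma)=\infty$ otherwise.

The vector $z$ is the limit of $Y^N/N$. When $z\neq0$, (2) gives $\dot u_0=0$. So real time stands still while the fast population is of order $N$. We call this a *burst*.

**Theorem 2.** *Let a first-order network satisfy (R), (D) and (Ir), and let $\hat X^N$ satisfy (C).*

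*(a) For every $S$, the process $(\hat X^N,U^N,(W_k^N)_{\beta_k=1})$ on $[0,S]$ satisfies the LDP in the product of the Skorokhod spaces, with good rate function $J_S$.*

*(b) Suppose also that $A^N(T)$ is exponentially tight for every $T$. Then for $T>0$, $X^N(T)$ satisfies the LDP with good rate function*
$$I_T(\chi)=\inf\{J_S(x,u,w):\ S>0,\ u_0(S)=T,\ x(S)=\chi\}.$$

Part (a) does not even require the fast chain to be recurrent.

**Theorem 3.** *Consider the networks*
$$\mathsf A:\ \ \emptyset\to Y,\quad Y\to2Y,\quad X+Y\to2X,$$
$$\mathsf B:\ \ \emptyset\to X+Y,\quad Y\to X+2Y,\quad X+Y\to X.$$
*In both, let the rates be $N$, $Ny$, $Nxy$, where $Nx$ is the number of $X$ molecules, and let $x^\circ>1$. The two networks have the same $H$, and Theorem 2(b) applies to both. As $\chi\to\infty$,*
$$I_T^{\mathsf A}(\chi)=O(\chi),\qquad I_T^{\mathsf B}(\chi)\ge\tfrac12\chi\log\chi-O(\chi).$$

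## 3. A common formulation

A *population* is a finitely supported nonzero vector $n\in\mathbb N^{\mathcal I}$ that counts molecules of each type $i\in\mathcal I$. Put $\pi(n)=n/|n|$. A *channel* $e$ fires at rate $N^{\beta_e}a_e^N(x)\pi_{i(e)}(n)$. It adds $N^{-\beta_e}\xi_e^N$ to $x$ and $\eta_e$ to $n$. Both theorems have this form.

- **Case 1** (Theorem 1, with $S=T$). Take $\mathcal I=F$, $n=\mathbf 1_{Y}$ and $r_y=r(y)$. The channels are the pairs $e=(y,k)$ with $y+\eta_k\in F$. They have $i(e)=y$, $a^N_e=\lambda^N_k(\cdot,y)$ and $\eta_e=\mathbf 1_{y+\eta_k}-\mathbf 1_y$, and they inherit $\beta_k$ and $\xi_k^N$.
- **Case 2** (Theorem 2, in the clock $s$). Take $\mathcal I=\{0,\dots,m\}$, $n=Y$ and $r_i=1$. The channels are the reactions, and we write $X$ for $\hat X^N$.

We often omit the index $N$. Let $U_i(s)=\int_0^s\pi_i(n)\,ds'$, and let $N^{\beta_e}W_e$ count the firings of $e$. Let $\mathcal E=\{e:\beta_e=1\}$, and let $\Pi$ be the $\ell^1$-closed convex hull of the possible values of $\pi(n)$.

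Define admissibility and $J=J_S$ by (1)–(3) with channels in place of reactions, requiring also
$$\sum_ir_iu_i(S)+\sum_{e\in\mathcal E}w_e(S)<\infty.$$
In Case 1 the coordinates of $z$ sum to zero, so $z=|z|\dot u$ means $z=0$.

**Proposition 4.** *In both cases $\Gamma^N=(X,U,(W_e)_{e\in\mathcal E})$ satisfies the LDP with good rate function $J$ in the product of the Skorokhod spaces.*

In Case 2 this is Theorem 2(a). By [13, Theorem 4.1.11 and Lemma 1.2.18], it suffices to prove exponential tightness and the two local bounds
$$\inf_{G\ni\gamma}\limsup_N\tfrac1N\log P(\Gamma^N\in G)\ \le\ -J(\gamma)\ \le\ \inf_{G\ni\gamma}\liminf_N\tfrac1N\log P(\Gamma^N\in G),\tag{4}$$
where $G$ ranges over open sets.

We use two facts about $h$. First,
$$h(q,\lambda)=\sup_{f\in\mathbb R}\{fq-(\mathrm e^f-1)\lambda\}.\tag{5}$$
So $h$ is jointly convex, and $q\le h(q,\lambda)+2\lambda$. Second, for $c\in(0,1]$,
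$$q'\le q,\quad \lambda'\ge c\lambda\quad\Longrightarrow\quad h(q',\lambda')\le C_c\big(h(q,\lambda)+\lambda\big)+\lambda'.\tag{6}$$
This follows from $h(q',\lambda')\le q\log^+(q/\lambda)+q\log(1/c)+\lambda'$ and $q\log^+(q/\lambda)\le h(q,\lambda)+q$.

## 4. Exponential tightness and the upper bound

For predictable processes $f_e$,
$$\exp\sum_eN^{\beta_e}\Big(\int_0^sf_e\,dW_e-\int_0^s(\mathrm e^{f_e}-1)\,a_e^N(X)\,dU_{i(e)}\Big)\tag{7}$$
is a nonnegative supermartingale. The probability that it ever exceeds $\mathrm e^{Nc}$ is therefore at most $\mathrm e^{-Nc}$.

Call a family of events *negligible* if $\limsup_N\frac1N\log P$ equals $-\infty$, or tends to $-\infty$ in the indicated limit. Put
$$X^{>R}=\sum_{e:\,r_{i(e)}>R}\xi^N_eW_e.$$

**Lemma 5.** *For every $\varepsilon>0$ the following events are negligible.*

1. *A given $W_e$ increases by more than $\varepsilon$ on some interval of length $\delta$, as $\delta\to0$.*
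2. *$\|W_e-\int_0^\cdot a_e(X)\,dU_{i(e)}\|>\varepsilon$, for a given $e\notin\mathcal E$.*
3. *$\sum_ir_iU_i(S)>R$, as $R\to\infty$.*
4. *$\|X^{>R}\|>\varepsilon$, as $R\to\infty$.*

*Proof.* By (C) we may restrict to paths on which $X$ stays in a compact set $K$.

For item 1, take $f_e=\theta$ on one interval of length $2\delta$. For small $\delta$ this gives the bound $\exp(-N(\theta\varepsilon-C\delta\mathrm e^\theta))$. Use finitely many such intervals, and let $\delta\to0$ and then $\theta\to\infty$.

For item 2, take $f_e=\pm\theta N^{1-\beta_e}$. This gives the bound $2\exp(-N\theta\varepsilon+o(N))$ for every $\theta>0$.

Items 3 and 4 are trivial in Case 2. In Case 1 take
$$f_{(y,k)}=\varphi(y+\eta_k)-\varphi(y)+1_{\{r(y)>R\}}N^{1-\beta_k}p\cdot\xi_k^N.$$
The logarithm of (7) becomes
$$\varphi(Y(s))-\varphi(y^\circ)+Np\cdot X^{>R}(s)-N\int_0^s\Lambda^N\big(X,Y,\,p1_{\{r(Y)>R\}}\big)\,ds'.$$
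With $p=0$, condition (L) gives item 3.

Let $C_0$ be the constant in (L) for $p=0$. For any $p$, the integrand is at most $C_0$ once $R$ is large, because $\Lambda^N(x,y,p)\le0$ when $r(y)>R$. Taking $p=\pm\theta\mathbf 1_j$ bounds the probability of $\|X_j^{>R}\|>\varepsilon$ by
$$2\exp\big(\varphi(y^\circ)-N(\theta\varepsilon-C_0S)\big).$$
Since $C_0$ does not depend on $\theta$, item 4 follows. ∎

Each $U_i$ is 1-Lipschitz, and $X-X^{>R}-x_N^\circ$ is a finite combination of the $W_e$ with bounded coefficients. So every coordinate of $\Gamma^N$ satisfies the modulus-of-continuity estimate of item 1. With bounded initial values, this implies exponential tightness in Skorokhod space [14, Chapter 4]. Exponential tightness passes to countable products.

**Proof of the upper bound in (4).** Suppose the left side of (4) equals $-c>-\infty$. If events $B_N$ satisfy $\limsup\frac1N\log P(B_N)<-c$, then $\gamma$ is a subsequential limit of realizations of $\Gamma^N$ outside $B_N$. We apply this to finite unions of the events in Lemma 5.

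By the modulus estimate $\gamma$ is continuous, so the convergence is uniform in each coordinate. By item 3, $\sum r_iu_i(S)<\infty$ and no occupation mass is lost. Hence $\dot u\in\Pi$. The population satisfies
$$\frac{n(s)}N=\frac{n(0)}N+\sum_{e\in\mathcal E}\eta_eW_e(s),\qquad n\,ds=|n|\,dU,\tag{8}$$
where each coordinate of the sum has finitely many terms. In the limit, (8) gives $z=0$ in Case 1 and $z\,ds=|z|\,du$ in Case 2.

Now take deterministic step functions $f_e$, nonzero for finitely many $e\in\mathcal E$. The functional
$$\Phi(\gamma)=\sum_e\Big(\int f_e\,dw_e-\int(\mathrm e^{f_e}-1)a_e(x)\,du_{i(e)}\Big)$$
is continuous at $\gamma$. Near $\gamma$, the logarithm of (7) at time $S$ is $N\Phi(\Gamma^N)+o(N)$. Hence $\Phi(\gamma)\le c$.

Take the supremum over the $f_e$. By (5), each $w_e$ is absolutely continuous and the integral (3) is at most $c$. Then $\sum_e w_e(S)<\infty$, by $q\le h+2\lambda$ and (R). Finally, items 2 and 4 give (1) on letting $R\to\infty$. So $\gamma$ is admissible and $J(\gamma)\le c$. ∎

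## 5. The lower bound for unit rates

In this section there is no slow variable. There are finitely many types and channels, and channel $e$ fires at rate $N\pi_{i(e)}(n)$. It replaces one molecule of type $i(e)$ by the *products* $\mathbf 1_{i(e)}+\eta_e\ge0$.

The state space $\mathcal S\not\ni0$ is closed under transitions and irreducible, and every type occurs in some state. Write $Q$ for the law, and put
$$J^1(u,w)=\int_0^S\sum_eh(\dot w_e,\dot u_{i(e)})\,ds.$$
Call type $i$ *mortal* if some sequence of channels leads from $\mathbf 1_i$ to $0$, and *immortal* otherwise.

**Lemma 6.** *The immortal types split into classes $\mathcal C$ with the following properties.*

- *A channel with a mortal driver has only mortal products.*
- *A channel with driver in $\mathcal C$ has exactly one immortal product, which lies in $\mathcal C$. These conversions make $\mathcal C$ strongly connected.*
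- *Every mortal type descends from an immortal type.*
- *There are integers $n_{\mathcal C}\ge1$ with $\mathcal S=\{n:\sum_{i\in\mathcal C}n_i=n_{\mathcal C}\text{ for all }\mathcal C\}$.*

*Proof.* If all products of a channel are mortal, so is its driver. So the number of immortal molecules never decreases. By irreducibility it is constant, and it is positive because $0\notin\mathcal S$. Every channel can fire in some state, so the claims about numbers of immortal products follow.

Draw an arrow from each immortal driver to its immortal product. The number of molecules in the set of types accessible from a given immortal type never decreases, so it is constant. Hence no arrow enters this set. Accessibility is therefore symmetric, which gives the classes.

Killing all mortal molecules leads to a state $o\in\mathcal S$ that has none. Every state can be reached from $o$, which proves the claim about descent.

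An immortal molecule can be moved to any type in its class, and the by-products can be killed. For mortal $i$ we can therefore go from $o$ to $o+\mathbf 1_i$: reach a state containing $i$, restore the immortal molecules, and kill the other mortal ones. Repeating these operations gives the description of $\mathcal S$. ∎

**Proposition 7.** *Let $\gamma=(u,w)$ be absolutely continuous, start at $0$ and satisfy (2). For every initial state and every $\delta>0$,*
$$\liminf_N\tfrac1N\log Q\big(\|(U,W)-\gamma\|<\delta\big)\ge-J^1(\gamma).\tag{9}$$

*Proof.* Assume $J^1(\gamma)<\infty$. We begin with three observations.

First, (9) passes from paths $\gamma_j$ to $\gamma$ if $\gamma_j\to\gamma$ uniformly and $\limsup J^1(\gamma_j)\le J^1(\gamma)$.

Second, under (2) the vector $z$ vanishes on immortal types. Indeed $z\ge0$, and its sum over each class is zero.

Third, the total jump rate is at most $CN$. Suppose a set of channels currently has total rate at least $\kappa N$. Then with probability at least $\kappa\mathrm e^{-C}$, the next jump occurs within time $1/N$ and belongs to this set. Call this a *forced move*. For fixed $\kappa$, a sequence of $O(\varepsilon N)$ forced moves has probability at least $\mathrm e^{-O(\varepsilon N)}$. It takes time $O(\varepsilon)$ and changes $(U,W)$ by $O(\varepsilon)$. Since $\gamma$ is uniformly continuous, inserting such a sequence does not affect (9) in the limit $\varepsilon\to0$.

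**Step 1: concatenation.** Suppose two paths satisfy (9), and the first ends with $z=0$. We show that their concatenation satisfies (9).

For mortal $i$, let $\rho_i$ be the length of a shortest sequence from $\mathbf 1_i$ to $0$, and let $e_i$ be its first channel. Put $\rho_i=0$ for immortal $i$. The rest of the sequence kills each product of $e_i$, so $\rho\cdot\eta_{e_i}\le-1$. While a mortal molecule is present, the channels $e_i$ have total rate at least $N/(1+\sum_{\mathcal C}n_{\mathcal C})$.

After following the first path within $\varepsilon$, the population is $O(\varepsilon N)$ by (8). So $O(\varepsilon N)$ forced moves remove all mortal molecules. This leaves one of finitely many states. Apply the strong Markov property and (9) for the second path, and let $\varepsilon\to0$.

**Step 2: straight paths with $z=0$.** Let $\gamma(s)=s(\mu,q)$ with $\mu\in\Pi$ and $\sum q_e\eta_e=0$. There is a strictly positive pair with these properties, because every type occurs and some closed walk uses every channel. Mixing with that pair and using convexity, we may assume $\mu>0$ and $q>0$.

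Let $\tilde Q$ be the law with the rate of $e$ multiplied by $g_e=q_e/\mu_{i(e)}$. We claim that $(U,W)\to\gamma$ in $\tilde Q$-probability.

The rates are $O(N)$, so the processes are tight with Lipschitz limits. Each limit $(u',w')$ has $w'_e=g_eu'_{i(e)}$, and it satisfies (2) by (8). Hence
$$\dot z'=M\dot u',\qquad\text{where}\quad Mv=\sum_eg_ev_{i(e)}\eta_e.$$
Here $M\mu=0$, and the off-diagonal entries of $M$ are nonnegative. For $j\ne i$, $M_{ji}>0$ exactly when $j$ is a product of a channel driven by $i$.

On a class $\mathcal C$ we have $z'=0$, and the block $M_{\mathcal{CC}}$ is the transpose of an irreducible generator. So $\dot u'$ is proportional to $\mu$ on $\mathcal C$. For a vector in $\Pi$, the mass of $\mathcal C$ divided by $n_{\mathcal C}$ does not depend on $\mathcal C$. Hence $\dot u'=\theta(s)\mu$ on all immortal types, with a single factor $\theta(s)$.

Let $B$ be the mortal block of $M$. Since $M\mu=0$, the matrix $(B_{ji}\mu_i/\mu_j)_{j,i}$ generates a killed Markov chain. This chain jumps from a type to its parents, and its killing rate is positive at types with an immortal parent. By Lemma 6 it is killed almost surely. So $-B^{-1}$ exists and is nonnegative, and there is $v>0$ with $v^{\top}B=-(1,\dots,1)$.

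When $z'\ne0$, the vector $\dot u'=z'/|z'|$ is carried by mortal types, and therefore $\frac d{ds}\,v\cdot z'=-1$. Since $v\cdot z'$ is nonnegative and starts at $0$, we get $z'\equiv0$. Then $M(\dot u'-\theta\mu)=0$, and invertibility of $B$ gives $\dot u'=\theta\mu$. Both $\dot u'$ and $\mu$ are probability vectors, so $\theta=1$. This proves the claim.

It follows that, in $\tilde Q$-probability,
$$\frac1N\log\frac{d\tilde Q}{dQ}=\sum_e\big(W_e(S)\log g_e-(g_e-1)U_{i(e)}(S)\big)\longrightarrow J^1(\gamma).$$
This gives (9).

**Step 3: a burst.** Suppose $z\ne0$ on $(0,S)$, so that $\dot u=z/|z|$. Let $\mathcal A=\{i:z_i\not\equiv0\}$, a set of mortal types. Call $e$ *used* if $w_e\not\equiv0$. Since the cost is finite, used channels have drivers in $\mathcal A$. For $j\notin\mathcal A$ they have $\eta_{ej}\ge0$, and then $z_j\equiv0$ forces $\eta_{ej}=0$.

We first build a small reserve of molecules. The vector
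$$\sum_e\eta_e\int_0^Sw_e\,ds=\int_0^Sz\,ds$$
is strictly positive on $\mathcal A$. Rounding a large multiple of the coefficients gives a finite word of used channels whose net effect $v$ is at least $1$ on $\mathcal A$ and zero elsewhere. Let $l$ be its length.

By Lemma 6, a bounded number of forced moves leads to a fixed state with $n_i\ge l+1$ for all $i\in\mathcal A$. Now force $\lfloor\varepsilon N\rfloor$ repetitions of the word. During repetition $j=1,2,\dots$ we have $n_i\ge j$ on $\mathcal A$ and $|n|\le Cj$. So one constant $\kappa$ serves for all these moves. The resulting population is $\varepsilon Nv+O(1)$.

Restart the clock. Let $\tilde Q$ be the law under which the $NW_e$ are independent Poisson processes with intensities $N\dot w_e(s)$. Then $W\to w$ uniformly in probability. With probability tending to one, all types of $\mathcal A$ stay present, so the trajectory is possible under $Q$. Moreover
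$$\pi(n(s))\to\pi^\varepsilon(s):=\frac{z(s)+\varepsilon v}{|z(s)+\varepsilon v|}\quad\text{uniformly}.$$
On these trajectories,
$$\frac1N\log\frac{d\tilde Q}{dQ}=\sum_e\Big(\int\log\frac{\dot w_e(s)}{\pi_{i(e)}(n(s-))}\,dW_e-\int\big(\dot w_e-\pi_{i(e)}(n)\big)\,ds\Big).$$
For used $e$, the function $\pi^\varepsilon_{i(e)}$ is continuous and positive, and $\int\dot w_e|\log\dot w_e|\,ds<\infty$. By the law of large numbers, the last display converges in probability to $\int\sum_eh(\dot w_e,\pi^\varepsilon_{i(e)})\,ds$.

Now let $\varepsilon\to0$. Then $\pi^\varepsilon\to\dot u$ a.e., so $\int_0^\cdot\pi^\varepsilon\,ds\to u$ uniformly. For $i\in\mathcal A$,
$$\pi_i^\varepsilon\ge\min\Big(\frac{z_i}{|z|},\frac{v_i}{|v|}\Big)\ge\frac{\dot u_i}{|v|}.$$
By (6) and dominated convergence, the cost tends to $J^1(\gamma)$. This proves (9).

**Step 4: general paths.** Divide $[0,S]$ into small closed cells. In each cell that contains a zero of $z$, mark the first and the last zero. Also mark $S$. Two consecutive marks either are zeros in the same cell, or have no zero strictly between them.

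On intervals of the first kind, replace $\gamma$ by its chord. The chord is of the form in Step 2, and by Jensen's inequality it costs no more. The remaining intervals are covered by Step 3. Every mark before $S$ is a zero of $z$, so Step 1 gives (9) for the modified path. Now let the mesh tend to zero. ∎

## 6. The lower bound in general

### Truncation in Case 1

The live channels in $\mathcal E$ form a directed graph on $F$. Enumerate its simple cycles, including loops. Choose finite strongly connected sets $F_j\uparrow F$ that contain $y^\circ$ and the first $j$ cycles.

Let $q\ge0$ be a summable flow on this graph that is *balanced*, meaning $\sum q_e\eta_e=0$. Subtract from $q$, in order, the largest possible multiple of each cycle. Let $q^{(j)}$ be the sum of the first $j$ pieces.

Then $q^{(j)}\uparrow q$. Indeed, the final remainder is summable and balanced, and its support contains no cycle. If it were nonzero, it would normalize to the one-step law of a stationary Markov chain. Recurrence of that chain would give a cycle in the support.

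For a probability vector $\mu$, put $\mu^{(j)}=\mu1_{F_j}+\mu(F\setminus F_j)\mathbf 1_{y^\circ}$. Both truncation maps are measurable.

### Approximation

Call an admissible path of finite cost *regular* if $x$ stays in the open orthant and, in Case 1, $(u,w)$ is carried by some $F_j$.

**Lemma 8.** *Every $\gamma$ with $J(\gamma)<\infty$ is a limit of regular paths whose costs converge to $J(\gamma)$. In Case 2 they can be chosen with the same $u$.*

*Proof.* Extend the coefficients to $\mathbb R^d$ by $a_e(x^+)$. By (R) and Gronwall's lemma, equation (1) has a solution uniformly close to $x$ whenever the data $(u',w')$ make
$$\int_0^S\Big(\sum_ir_i|\dot u'_i-\dot u_i|+\sum_e|\dot w'_e-\dot w_e|\Big)ds$$
small.

First replace $w$ by $(1-\varepsilon)w$, which preserves (2). Let $x^\varepsilon$ be the new solution of (1).

- If $\alpha_j=1$, only channels in $\mathcal E$ move $x_j$. So $x^\varepsilon_j=(1-\varepsilon)x_j+\varepsilon x_j^\circ$.
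- If $\alpha_j>1$, only channels outside $\mathcal E$ move $x_j$. By (R), $\dot x_j\ge-Cx_j\sum_ir_i\dot u_i$, so $\min_s x_j(s)>0$.

Thus $x^\varepsilon>0$ and $x^\varepsilon\ge x/2$ for small $\varepsilon$. By (D), (6) and dominated convergence, the costs converge. For pointwise convergence, note that $\dot w_e=0$ a.e. where $a_e(x)\dot u_{i(e)}=0$. This finishes Case 2.

In Case 1 we may now assume $x>0$. Replace $(\dot u,\dot w)$ at each time by $(\dot u^{(j)},\dot w^{(j)})$. The solutions $x^{(j)}$ of (1) converge uniformly to $x$, so eventually $x^{(j)}\ge x/2$. For drivers $y\in F_j$ we have
$$\dot w_e^{(j)}\le\dot w_e,\qquad \dot u_y\le\dot u_y^{(j)}\le\dot u_y+1_{\{y=y^\circ\}}.$$
The other channels cost nothing. So (R), (D) and (6) again give dominated convergence. ∎

### Restoring the dependence on $x$

Fix a regular $\gamma$. Let $\mathcal E'$ be the set of live channels in $\mathcal E$, restricted in Case 1 to those inside $F_j$. These channels form a network as in Section 5. Let $Q$ and $J^1$ refer to it.

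Extend $\gamma$ as a constant after time $S$. For a stopping time $\tau$ of this network, put
$$B_\delta(\tau)=\Big\{|\tau-S|<\delta,\ \ \sup_{s\le\tau}|(U,W)(s)-(u,w)(s)|<\delta\Big\}.$$
Under $P$, this event also requires that no channel of $\mathcal E\setminus\mathcal E'$ fires up to $\tau$.

**Lemma 9.** *Suppose $\liminf\frac1N\log Q(B_\delta(\tau))\ge-J^1(u,w)$ for all $\delta>0$. Then there is $C$ such that, for small $\delta$,*
$$\liminf_N\tfrac1N\log P\Big(B_\delta(\tau),\ \sup_{s\le\tau}|X(s)-x(s)|\le C\delta\Big)\ge-J(\gamma)-C\delta.$$

*Proof.* Let $K\subset(0,\infty)^d$ be a compact neighbourhood of the range of $x$. Enlarge $Q$ by adding the slow variable and the channels outside $\mathcal E$. These channels keep their original rates while $X\in K$ and are switched off otherwise. They do not change the population, so $Q(B_\delta(\tau))$ is unaffected.

The proof of Lemma 5(2) applies under $Q$. So outside a negligible event, the scaled counts of these channels stay within $\delta$ of $\int a_e(X)\,dU_{i(e)}$ until $X$ leaves $K$.

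Each function $a_e(x(\cdot))$ has bounded variation. On $B_\delta(\tau)$, integration by parts gives
$$\int_0^s a_e(x)\,d(U-u)_{i(e)}=O(\delta).$$
Comparing $X$ with (1) and using Gronwall's lemma gives $|X-x|\le C\delta$ up to $\tau$, for large $N$. In particular $X$ does not leave $K$.

On these trajectories,
$$\frac1N\log\frac{dP}{dQ}=\sum_{e\in\mathcal E'}\Big(\int_0^\tau\log a^N_e(X(s-))\,dW_e+U_{i(e)}(\tau)\Big)-\sum_{e\in\mathcal E}\int_0^\tau a^N_e(X)\,dU_{i(e)}.$$
Only finitely many terms are nonzero, and $\log a_e$ is Lipschitz on $K$ for $e\in\mathcal E'$. Replacing $(a^N,X,U,W)$ by $(a,x,u,w)$ therefore causes an error $O(\delta)+o(1)$, again by integration by parts. The resulting value is $J^1(u,w)-J(\gamma)$, and the lemma follows. ∎

Proposition 7 and Lemma 9 with $\tau=S$ give the lower bound in (4) for regular paths. Lemma 8 extends it to all paths. This proves Proposition 4 and Theorem 2(a).

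## 7. Proof of Theorem 1

By contraction, $X^N$ satisfies the LDP with good rate function $\inf_{u,w}J(x,u,w)$. It remains to identify this function.

Fix a point $x\in K$. Consider pairs $(\mu,q)$, where $\mu$ is a probability vector with $\mu\cdot r<\infty$ and $q$ is a summable balanced flow. Put
$$\ell(\mu,q)=\sum_{e\in\mathcal E}h(q_e,a_e(x)\mu_{i(e)}),\qquad V(\mu,q)=\sum_{e\in\mathcal E}q_e\xi_e+\sum_{e\notin\mathcal E}a_e(x)\mu_{i(e)}\xi_e.$$
Let $V^{>R}$ be the part of $V$ that comes from drivers with $r>R$. Put
$$\tilde L(v)=\inf\{\ell(\mu,q):V(\mu,q)=v\}.$$
This function is convex. We show that $\tilde L=L(x,\cdot)$. When $\ell<\infty$, the quantities $\ell$, $V$, $V^{>R}$ and $\mu\cdot r$ converge under the truncation of Section 6, by (6).

**Lower semicontinuity.** Let $(\mu,q)$ have finite support. For a channel $e$ from $y$ to $y'$, use (5) with
$$f_e=\varphi(y')-\varphi(y)+1_{\{r(y)>R\}}\,p\cdot\xi_e.$$
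The terms $q_e(\varphi(y')-\varphi(y))$ sum to zero because $q$ is balanced. With $\Lambda=\lim_N\Lambda^N$ we obtain
$$\ell\ge p\cdot V^{>R}-\sum_y\mu_y\,\Lambda\big(x,y,\,p1_{\{r(y)>R\}}\big).$$
As in Lemma 5, it follows that
$$\sigma\,\mu\cdot r\le\ell+C_0,\qquad p\cdot V^{>R}\le\ell+C_0\quad\text{for }R\ge R(p),\tag{10}$$
where $\sigma$ and $C_0$ depend only on $K$. By truncation, (10) holds for all pairs.

On a sublevel set of $\ell$, the vectors $\mu$ are therefore tight, $\sum q_e$ is bounded, and $V^{>R}\to0$ uniformly. Balance survives pointwise limits, since the graph is locally finite. By Fatou's lemma the sublevel sets are compact for pointwise convergence, and $V$ is continuous on them. So $\tilde L$ is lower semicontinuous, and its infimum is attained when finite.

**The convex conjugate.** By truncation, $\tilde L^*(p)$ is the supremum of $p\cdot V-\ell$ over pairs carried by finite sets $F'$. Let $\phi$ be positive on $F'$ and zero outside. For channels from $y$ to $y'$ inside $F'$, take
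$$f_e=p\cdot\xi_e+\log\phi(y')-\log\phi(y)$$
in (5). For the other channels use $h(0,\lambda)=\lambda$. This gives
$$p\cdot V-\ell\le\sum_{y\in F'}\mu_y\frac{\mathcal L^{x,p}\phi(y)}{\phi(y)}.\tag{11}$$
By the Collatz–Wielandt formula, the largest real eigenvalue of the submatrix on $F'$ is $\inf_\phi\max_{F'}\mathcal L^{x,p}\phi/\phi$. Hence $\tilde L^*(p)\le H(x,p)$. The choice $\phi=\mathrm e^\varphi1_{F'}$ and (L) also show that $H<\infty$.

Conversely, this eigenvalue belongs to an irreducible diagonal block. Let $\phi$ and $\psi$ be the positive right and left eigenvectors of the block, with $\phi\cdot\psi=1$. Inside the block, put
$$\mu_y=\phi(y)\psi(y),\qquad q_e=a_e(x)\mu_{i(e)}\mathrm e^{f_e}.$$
The two eigenvector equations show that $q$ is balanced. Equality holds in (11), and its right side is the eigenvalue. So $\tilde L^*=H(x,\cdot)$, and convex duality gives $\tilde L=L(x,\cdot)$.

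**Conclusion.** It follows that $J(x,u,w)\ge I(x)$. Conversely, suppose $I(x)<\infty$. The minimizers $(\mu,q)$ for $(x(t),\dot x(t))$ form a Borel set in $(t,\mu,q)$ whose sections are nonempty for almost every $t$. Such a set has a Lebesgue measurable selection $(\mu_t,q_t)$, by the Jankov–von Neumann theorem [15, Theorem 18.1].

By (10) and $q\le h+2\lambda$, both $\mu_t\cdot r$ and $\sum_eq_{t,e}$ are integrable. So $\dot u=\mu_t$ and $\dot w=q_t$ define an admissible path with $J=I(x)$. ∎

## 8. Proof of Theorem 2(b)

**Upper bound.** Let $E\subset\mathbb R_+^d$ be closed. On the event $\{X^N(T)\in E,\ A^N(T)\le R\}$, the path $\Gamma^N$ on $[0,R]$ lies in
$$\{\gamma:\ u_0(S)=T\text{ and }x(S)\in E\text{ for some }S\le R\}.$$
A continuous path in the closure of this set belongs to the set, and so has $J_R\ge\inf_EI_T$. Apply part (a), and let $R\to\infty$ using the exponential tightness of $A^N(T)$.

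**Lower bound.** Let $G$ be open, and let $\gamma$ have finite cost, $u_0(S)=T$ and $x(S)\in G$. By Lemma 8 we may take $\gamma$ regular. Write $A=U_0^{-1}$. By Lemma 9 it suffices to show that, for every $\delta>0$,
$$\liminf_N\tfrac1N\log Q\big(B_\delta(A(T))\big)\ge-J^1(u,w).\tag{12}$$
This needs an argument because $\gamma$ may end during a burst. We arrive slightly early and compensate by waiting at the start.

For $\theta<1$, put $\gamma^\theta(s)=(\theta u(s/\theta),w(s/\theta))$ on $[0,\theta S]$. This path satisfies (2), and $J^1(\gamma^\theta)\to J^1(u,w)$ as $\theta\to1$. Take $\theta$ close to $1$ and then $\kappa$ small, and let
$$\Omega_N=\{\|(U,W)-\gamma^\theta\|<\kappa\}.$$

On $\Omega_N$, the event $B_{\delta/2}(A(t))$ occurs for every $t\in[U_0(\theta S-\kappa),U_0(\theta S)]$. This interval lies in $[(2\theta-1)T,T]$. Its length is at least $\kappa/(CN)$, because $\dot U_0=1/|n|$ and $|n|\le CN$. By Fubini's theorem there is a deterministic $t_N\in[(2\theta-1)T,T]$ with
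$$Q\big(B_{\delta/2}(A(t_N))\big)\ge\frac{\kappa}{CNT}\,Q(\Omega_N).$$

With probability at least $\mathrm e^{-CN(1-\theta)}$, no reaction occurs during an initial period of real length $T-t_N$. If the process then realizes $B_{\delta/2}(A(t_N))$, the whole trajectory lies in $B_\delta(A(T))$, provided $\theta$ is close enough to $1$. Apply the Markov property and Proposition 7, and let $\theta\to1$. This gives (12).

**Goodness.** Suppose $J_S(\gamma)\le c$ and $u_0(S)=T$. The lower bound in (a) gives
$$\liminf_N\tfrac1N\log P\big(A^N(T+1)>S\big)\ge-c.$$
So $S$ is bounded in terms of $c$. In the same way, (C) bounds $\|x\|$. By (5), for all $\theta>0$ and $s<s'$,
$$w_e(s')-w_e(s)\le\frac{c+C\mathrm e^\theta(s'-s)}{\theta}.$$
Hence these paths, extended as constants, are equicontinuous.

Take a sequence of such paths with costs at most $c+o(1)$. Along a subsequence, $S_j\to S$ and the paths converge uniformly. By lower semicontinuity, the limit has $J_{S'}\le c$ for every $S'<S$, and hence $J_S\le c$. It also has $u_0(S)=T$. So $\{I_T\le c\}$ is compact. ∎

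## 9. Examples and proof of Theorem 3

**Two criteria.** Condition (C) holds for $X^N$ if $\lambda_k^N(x,y)\le C(1+|x|)$ for every reaction that increases $|x|$. It holds for $\hat X^N$ if $a_k^N(x)\le C(1+|x|)$ for those reactions. To see this, let $f_e$ in (7) be the jump of $N\log(1+|X|)$. The compensator is then at most $C'Ns$.

The variables $A^N(T)$ are exponentially tight if, for some $v\in\mathbb R_+^m$ and $\sigma>0$,
$$\sum_k\lambda_k^N(x,y)(\mathrm e^{v\cdot\eta_k}-1)\le C-\sigma|y|\quad\text{at all reachable states}.\tag{13}$$
This follows from (7) with $f_k=v\cdot\eta_k$.

**The examples of [1].** All four satisfy (R), (D), (Ir) and the criterion for (C). For enzyme kinetics and the self-regulated gene, $F$ is finite.

In viral production, the genome and the template form an autonomous chain, and $N^{2/3}$ plays the role of $N$. In that example and in down-regulation, $F=\mathbb N$. For $x\in K$, the birth rate of $y$ is bounded, and its per-capita death rate is bounded above and below. With $\varphi(y)=\frac12\log y!$ we get
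$$\Lambda^N\le C\sqrt{1+y}-cy,$$
which gives (L) with $r=1+y$. So Theorem 1 applies to all four examples on the closed orthant, with no truncation of the rates.

**Gene expression.** Consider
$$\emptyset\to Y,\qquad Y\to\emptyset,\qquad Y\to Y+X,\qquad X\to\emptyset$$
with rates $N\kappa_1$, $N\kappa_2y$, $N\kappa_3y$, $N\kappa_4x$. The diagonal entries of $\mathcal L^{x,p}$ are $y(\kappa_3(\mathrm e^p-1)-\kappa_2)+O(1)$. So $H(x,p)=\infty$ for $p>\log(1+\kappa_2/\kappa_3)$. Each Lyapunov condition in [1] implies $H<\infty$, so neither holds.

Both parts of Theorem 2 apply, by the two criteria. Take $\dot u=\mathbf 1_1$ and run only the third reaction, at speed $\kappa_2+\kappa_3$. This produces a jump of $x$ of size $\Delta$ in zero real time, at cost $\Delta\log(1+\kappa_2/\kappa_3)$.

**Condition (D) cannot be omitted.** Let $F$ be a point and $x^\circ_N=1$. Let $x$ jump by $1/N$ at rate $N|x-\frac32|$. All other hypotheses of Theorem 1 hold. For even $N$ the process never passes $\frac32$. For odd $N$,
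$$P(X^N(1)=2)\ge\frac{\mathrm e^{-N}}{N!}\prod_{j=0}^{N-1}\Big|j-\frac N2\Big|\ge\mathrm e^{-CN}.$$
So $X^N(1)$ satisfies no LDP.

**Proof of Theorem 3.** The two networks have the same rates and the same $\eta_k$, and $\xi_k^{\mathsf B}=\xi_k^{\mathsf A}+\eta_k$. Hence
$$\mathcal L^{x,p}_{\mathsf B}=\mathrm e^{-py}\,\mathcal L_{\mathsf A}^{x,p}\,\mathrm e^{py}.$$
Their principal submatrices are similar, so they have the same $H$.

Conditions (R), (D), (Ir) and the criterion for $\hat X^N$ are immediate. In both networks $X^N$ is nondecreasing. The left side of (13) equals
$$(\mathrm e^v-1)\big(1+y(1-x\mathrm e^{-v})\big),$$
so (13) holds for large $N$ if $1<\mathrm e^v<x^\circ$. Thus Theorem 2(b) applies.

*Network $\mathsf A$.* Put $\Delta=\chi-x^\circ$, and use an admissible path with three stages.

1. Keep $\dot u=\mathbf 1_0$ and $\dot w=0$ for time $T$. The cost is $T$.
2. With $\dot u=\mathbf 1_1$, run only $Y\to2Y$, at speed $1+x^\circ$, until $z_1=\Delta$. The cost is $\Delta\log(1+x^\circ)$.
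3. With $\dot u=\mathbf 1_1$, run only $X+Y\to2X$, at speed $1+x$, until $z_1=0$. The cost is $\int_{x^\circ}^\chi\log(1+1/x)\,dx\le\Delta\log2$.

Hence $I_T^{\mathsf A}(\chi)\le T+\Delta\log(2+2x^\circ)$.

*Network $\mathsf B$.* Let $\chi$ be large and put $\theta=\chi/4$. While $X^N(t-)\ge2\theta$, take $f=\log\theta$ in (7) for the first two reactions and $f=-\log2$ for the third. Otherwise take $f=0$. Stop at real time $T$, or earlier when $X^N$ exceeds $\chi$. While $f\ne0$, the compensator grows in real time at rate
$$N\big((\theta-1)(1+y)-xy/2\big)\le N\theta.$$

On the event $\{X^N(T)>\chi\}$, the first two reactions are counted at least $N\chi/2-1$ times. The third is counted at most $y^\circ+N\chi+1$ times, because each firing removes a $Y$ molecule and each new $Y$ molecule comes with an $X$ molecule. Therefore
$$\limsup_N\tfrac1N\log P(X^N(T)>\chi)\le-\frac\chi2\log\frac\chi4+\chi\log2+\frac{\chi T}4.$$
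By the LDP lower bound, the left side is at least $-I_T^{\mathsf B}(\chi+1)$. This proves the theorem. ∎

In network $\mathsf A$, fast molecules are produced at $x^\circ$, where production is cheap, and consumed at larger values of $x$. An eigenvalue problem with $x$ frozen cannot account for this.
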